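\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ox}{\otimes}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\lvert#1\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corl}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\title{An Arcsine Bound for the Metric of the Fuzzy Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral distance between Bloch coherent states of the fuzzy sphere is
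known to approach the round distance as the spin grows. We give a short proof,
which tests the distance on the arcsine of one spin component and yields a
closed-form lower bound for every spin.
\end{abstract}

\section{Introduction}

A finite model of a curved space should remember the distances in that space.
The fuzzy sphere~\cite{Mad92} models $\bS^2$ by the matrix algebra
$M_{N+1}(\bC)$, with the matrices $J_1,J_2,J_3$ of spin $j=N/2$ in the role of
coordinates. Points are represented by Bloch coherent states~\cite{ACGT72}, and
Connes' formula~\cite{Con89} assigns a distance $d_N(p,q)$ to the states
labelled by $p,q\in\bS^2$.

D'Andrea, Lizzi and V\'arilly~\cite{DLV13} proved that $d_N$ is rotation
invariant, does not decrease with~$N$, and converges uniformly to the geodesic
distance~$d_\geo$. Their proof passes through exact formulas for an auxiliary
distance. The limit can also be obtained from Berezin quantization, by
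Rieffel's method \cite{Rie04,DLM14,vS21}.

The proof given here copies what happens on the ordinary sphere. There a single
$1$-Lipschitz function, the latitude $\arcsin x_3$, measures every distance,
because any two points can be rotated onto a meridian. On the fuzzy sphere we
use the matrix $\arcsin\bigl(J_3/(j+1)\bigr)$. Its Lipschitz norm is at
most~$1$ by the mean value theorem. Its expectation values are large enough
because the arcsine has nonnegative Taylor coefficients. These two facts give
the lower bound in
$$
2\arcsin\Bigl(\frac{N}{N+2}\,\sin\frac{\theta}{2}\Bigr)
\leq d_N(p,q)\leq\theta,
\qquad \theta=d_\geo(p,q),
$$
and uniform convergence is then evident. The lower bound appears to be new. It
also shows that the ratio $d_N/d_\geo$ tends uniformly to~$1$, and that the
error is $O(1/N)$ away from antipodal pairs.

Sect.~\ref{sec:prelim} fixes the notation. Sect.~\ref{sec:latitude} proves the
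two facts above and relates them to earlier work. In Sect.~\ref{sec:dist} we
treat invariance, the upper bound and monotonicity in~$N$, and pass to the
limit. The only input from representation theory is the textbook form of the
spin matrices.

\section{Preliminaries on spin and coherent states}
\label{sec:prelim}

Let $N=2j\geq1$ be an integer, let $V_j$ be the space of symmetric tensors in
$(\bC^2)^{\ox N}$, and put $\sA_N:=\mathrm{End}(V_j)$. The group $SU(2)$ acts
on $V_j$ by $\pi_j(g)=g^{\ox N}$, with generators
$$
J_k=\tfrac12\bigl(\sg_k^{(1)}+\dots+\sg_k^{(N)}\bigr),\qquad k=1,2,3,
$$
where $\sg_k^{(i)}$ is the Pauli matrix $\sg_k$ acting on the $i$th factor.
Write $H=J_3$, $E=J_1+\ii J_2$ and $F=E^*$. In the usual orthonormal basis
$\ket{-j},\dots,\ket{j}$ we have $H\ket m=m\ket m$, $E\ket j=0$, and
\begin{equation}
\label{eq:E}
E\ket{m-1}=\sqrt{(j+m)(j+1-m)}\,\ket m,\qquad -j<m\leq j.
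\end{equation}

The Dirac operator is $D_N:=1+\sum_kJ_k\ox\sg_k$, acting on $V_j\ox\bC^2$. It
defines a seminorm on~$\sA_N$ by $L_N(a):=\|[D_N,a\ox1]\|$, where
\begin{equation}
\label{eq:comm}
[D_N,a\ox1]=\sum_k[J_k,a]\ox\sg_k
=\begin{pmatrix}[H,a]&[F,a]\\ [E,a]&-[H,a]\end{pmatrix}.
\end{equation}

For $p\in\bS^2\subset\bR^3$, choose a unit vector $u_p\in\bC^2$ with
$\langle u_p,\sg_ku_p\rangle=p_k$ for $k=1,2,3$. It is unique up to a phase.
The \emph{coherent states} and their \emph{spectral distance} are
\begin{align*}
\psi^N_p(a)&:=\langle u_p^{\ox N},a\,u_p^{\ox N}\rangle,
\\
d_N(p,q)&:=\sup\bigl\{\,|\psi^N_p(a)-\psi^N_q(a)|:
a=a^*\in\sA_N,\ L_N(a)\leq1\,\bigr\}.
\end{align*}
We shall work on one meridian, parametrized by latitude, and abbreviate
$$
p(t):=(\cos t,0,\sin t),\qquad \om_t:=\psi^N_{p(t)},
\qquad -\tfrac\pi2\leq t\leq\tfrac\pi2.
$$

\begin{remk}
The state with angles $(\varphi,\theta)$ in~\cite{DLV13} is $\psi^N_p$ for
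$p=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,-\cos\theta)$. That paper also
considers a ``full'' Dirac operator
$1+\sum_k[J_k,\cdot\,]\ox\sg_k$ on $\sA_N\ox\bC^2$. Its commutator with $a$ is
left multiplication by the matrix~\eqref{eq:comm}, so it gives the same
seminorm and the same distance.
\end{remk}

\section{A latitude operator for the fuzzy sphere}
\label{sec:latitude}

\subsection{The operator and its two properties}

\begin{defn}
The \emph{latitude operator} is the real diagonal matrix
$$
\Lambda:=f(H)\in\sA_N,\qquad\text{where}\quad f(x):=\arcsin\frac{x}{j+1}\,.
$$
\end{defn}

\begin{lemma}
\label{lm:lip}
$L_N(\Lambda)\leq1$.
\end{lemma}

\begin{proof}
Since $[H,\Lambda]=0$ and $[F,\Lambda]=-[E,\Lambda]^*$, formula~\eqref{eq:comm}
gives $L_N(\Lambda)=\|[E,\Lambda]\|$. By~\eqref{eq:E}, the operator
$[E,\Lambda]$ is a weighted shift, so its norm is the largest modulus of a
weight. By the mean value theorem, these moduli are
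$$
\bigl(f(m)-f(m-1)\bigr)\sqrt{(j+m)(j+1-m)}
=\sqrt{\frac{j+m}{j+1+x}\cdot\frac{j+1-m}{j+1-x}}
$$
with $m-1<x<m$. Both fractions are less than~$1$.
\end{proof}

\begin{lemma}
\label{lm:mean}
For $0\leq t\leq\frac\pi2$,
$$
-\om_{-t}(\Lambda)=\om_t(\Lambda)
\geq\arcsin\Bigl(\frac{N}{N+2}\sin t\Bigr).
$$
\end{lemma}

\begin{proof}
Put $s=\sin t\in[0,1]$ and let $n$ be odd. On $(\bC^2)^{\ox N}$, expand
$(2H)^n=(\sg_3^{(1)}+\dots+\sg_3^{(N)})^n$ into $N^n$ products. The
$\sg_3^{(i)}$ commute and square to~$1$, so each product reduces to $r$
distinct factors, with $r$ odd and $r\leq n$. Its expectation in the product
vector $u_{p(\pm t)}^{\ox N}$ is therefore $\pm s^r$, and $s^r\geq s^n$.
Summing,
$$
-\om_{-t}(H^n)=\om_t(H^n)\geq(js)^n.
$$
Now $f$ is a series of odd powers with positive coefficients, convergent on
$[-j,j]$. Hence $-\om_{-t}(\Lambda)=\om_t(\Lambda)\geq f(js)$, which is the
claim.
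\end{proof}

\subsection{Comparison with earlier proofs}

The closest work is~\cite{DLV13}. Testing on diagonal matrices, and the
identity $L_N(a)=\|[E,a]\|$ for real diagonal~$a$, come from that paper, which
follows the treatment of the Moyal plane in~\cite{CDMW11}. The arguments of
Sects.~\ref{ssc:upper} and~\ref{ssc:mono} below are also those
of~\cite{DLV13}, shortened by the use of symmetric tensors.

The difference lies in the lower bound. In~\cite{DLV13} one first computes the
distances between the states $\ket m$, and from them a binomial double sum for
an auxiliary distance~$\rho_N$. A bound on the derivative of $\rho_N$ reduces
the problem to the two poles. The remaining sum is compared, for odd~$N$, with
an integral whose value is an arcsine, and monotonicity covers even~$N$. Here
the arcsine is put into the test element from the start, and
Lemmas~\ref{lm:lip} and~\ref{lm:mean} replace all of these steps.

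The other route \cite{Rie04,DLM14,vS21} quantizes Lipschitz functions by
integrating them against coherent projectors. One shows that this map is
equivariant and completely contractive, so that it does not increase Lipschitz
norms, and then that the Berezin kernel concentrates. The result is an additive
error bound, the same for all pairs of points. That method is more general,
since it applies to all states and to other coadjoint orbits~\cite{Rie21}, but
none of its ingredients is needed here.

The distances for spins $\frac12$ and $1$ are studied in~\cite{CKCS16}, and the
distance between the poles is taken up again in \cite[Sect.~11]{OGF26}. Shifted
arcsines like $f$ are classical in statistics, where they stabilize the
variance of the binomial law~\cite{Ans48}. The moment inequality in the proof
of Lemma~\ref{lm:mean} is an elementary fact about biased coins, for which we
claim no novelty.

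\section{The distance between coherent states}
\label{sec:dist}

\subsection{Rotations and the upper bound}
\label{ssc:upper}

\begin{lemma}
\label{lm:inv}
The distance $d_N$ is invariant under rotations of~$\bS^2$.
\end{lemma}

\begin{proof}
Conjugation by $g\in SU(2)$ transforms the triples $(J_k)$ and $(\sg_k)$ by the
same rotation matrix, so $\pi_j(g)\ox g$ commutes with~$D_N$. Thus
$a\mapsto a^g:=\pi_j(g)\,a\,\pi_j(g)^*$ preserves~$L_N$. Moreover
$\psi^N_{gp}(a^g)=\psi^N_p(a)$, since $u_{gp}=gu_p$ up to a phase.
\end{proof}

\begin{lemma}
\label{lm:upper}
For all $a\in\sA_N$ we have $|\om_t(a)-\om_{t'}(a)|\leq|t-t'|\,L_N(a)$.
\end{lemma}

\begin{proof}
We may take $u_{p(t)}=e^{\ii t\sg_2/2}u_{p(0)}$, and then
$\frac{d}{dt}\om_t(a)=-\ii\,\om_t([J_2,a])$. By~\eqref{eq:comm},
$\om_t([J_2,a])$ is the expectation of $[D_N,a\ox1]$ in the unit vector
$u_{p(t)}^{\ox N}\ox u_{(0,1,0)}$. Its modulus is therefore at most~$L_N(a)$.
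\end{proof}

\subsection{Monotonicity in the spin}
\label{ssc:mono}

The next result completes the description of~$d_N$, but is not used in taking
the limit.

\begin{prop}
$d_N(p,q)\leq d_{N+1}(p,q)$ for all $p,q\in\bS^2$.
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection of $V_j\ox\bC^2$ onto its subspace
$V_{j+1/2}$. It commutes with $J_k':=J_k\ox1+1\ox\frac12\sg_k$, which restricts
to the $k$th generator on that subspace. Given $a=a^*\in\sA_N$, put
$b:=P(a\ox1)P\in\sA_{N+1}$. Then $[J_k',b]=P([J_k,a]\ox1)P$, so
$\sum_k[J'_k,b]\ox\sg_k$ is a compression of $\sum_k[J_k,a]\ox1\ox\sg_k$. Hence
$L_{N+1}(b)\leq L_N(a)$. Since also $\psi^{N+1}_p(b)=\psi^N_p(a)$ for
every~$p$, the inequality follows.
\end{proof}

\subsection{The two-sided estimate and the limit}

\begin{prop}
\label{pr:main}
For all $N\geq1$ and $p,q\in\bS^2$, with $\theta=d_\geo(p,q)$,
\begin{equation}
\label{eq:main}
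2\arcsin\Bigl(\frac{N}{N+2}\,\sin\frac\theta2\Bigr)\leq d_N(p,q)\leq\theta.
\end{equation}
Consequently $d_N\to d_\geo$ uniformly on $\bS^2\times\bS^2$ as $N\to\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:inv} we may assume that $p=p(\theta/2)$ and $q=p(-\theta/2)$.
The upper bound is then Lemma~\ref{lm:upper}. By Lemma~\ref{lm:lip},
$d_N(p,q)\geq\om_{\theta/2}(\Lambda)-\om_{-\theta/2}(\Lambda)$, and
Lemma~\ref{lm:mean} gives the lower bound. This bound tends uniformly
to~$\theta$, because the arcsine is uniformly continuous on $[0,1]$.
\end{proof}

In particular $d_N$ is a metric on~$\bS^2$, and $(\bS^2,d_N)$ converges to the
round sphere in the Gromov--Hausdorff sense. For explicit rates, set
$$
\eps_N:=\pi-2\arcsin\frac{N}{N+2}=4\arctan\frac1{\sqrt{N+1}}
<\frac4{\sqrt{N+1}}\,.
$$

\begin{remk}
Put $s=\sin\frac\theta2$ and $c=N/(N+2)$. By~\eqref{eq:main}, the error
$\theta-d_N(p,q)$ is at most $2(\arcsin s-\arcsin cs)$. This is a convex
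function of $s\in[0,1]$, its Taylor coefficients being nonnegative, and it
takes the values $0$ and $\eps_N$ at the endpoints. So the error is at most
$\eps_Ns\leq\eps_N\theta/2$, and $d_N/d_\geo\to1$ uniformly over $p\neq q$. For
$\theta<\pi$, the mean value theorem also bounds the error by
$\frac{4}{N+2}\tan\frac\theta2$.
\end{remk}

The convergence statement \cite[Prop.~4.14]{DLV13} includes a claim about the
auxiliary distance $\rho_N(\theta)$, $0\leq\theta\leq\pi$. This is the supremum
of $|\om_{\theta-\pi/2}(a)-\om_{-\pi/2}(a)|$ over real \emph{diagonal} matrices
$a$ with $L_N(a)\leq1$. Although $\rho_N$ played no part above, the claim
follows from the same operator, by the reduction to the poles used
in~\cite{DLV13}.

\begin{corl}
$\theta-\eps_N\leq\rho_N(\theta)\leq\theta$. Hence $\rho_N(\theta)\to\theta$
uniformly on $[0,\pi]$.
\end{corl}

\begin{proof}
The upper bound is Lemma~\ref{lm:upper}. The states $\om_{\pm\pi/2}$ are given
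by the vectors $\ket{\pm j}$, so $\om_t(\Lambda)$ gains $f(j)-f(-j)=\pi-\eps_N$
between $t=-\frac\pi2$ and $t=\frac\pi2$. By Lemmas~\ref{lm:lip}
and~\ref{lm:upper}, it gains at most $\pi-\theta$ on
$[\theta-\frac\pi2,\frac\pi2]$. It thus gains at least $\theta-\eps_N$ on
$[-\frac\pi2,\theta-\frac\pi2]$, and $\Lambda$ is admissible in the supremum.
\end{proof}

\end{document}
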